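\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Assumption}
\newtheorem{claim}{Property}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Euler polygons for rough differential equations\\
with path-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Ananova's existence theorem for path-dependent
equations driven by a $p$-rough path, $2\le p<1+\sqrt2$. It consists of one
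Taylor estimate, one induction and the Arzel\`a--Ascoli theorem, and it uses only
the first vertical derivative of the rough coefficient. Solutions exist until they
explode, and they are global if that coefficient is bounded or if $p=2$.
Boundedness is used in the original proof but missing from the original statement;
an example shows that it cannot be omitted when $p>2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Rough path theory \cite{Ly98} gives a meaning to the equation $dY=V(Y)\,dX$ when
$X$ is too irregular for Young integration, provided that $X$ comes with a
substitute $\XX$ for its iterated integrals. As for ordinary differential equations,
one can look for a solution as a fixed point of the integral equation
\cite{Ly98,Gu04}, or as a limit of Euler approximations. The second method is due
to Davie \cite{Da08}.

For coefficients which depend on the past of the solution, fixed point arguments
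have prevailed. They have been applied to delay equations \cite{NNT08}, to
equations with path-dependent terms of bounded variation \cite{Ai}, and to
coefficients which are Lipschitz maps between spaces of controlled paths
\cite{KNP}. Ananova \cite{An} studied the equation
\begin{equation}\label{eq:rde}
\begin{cases}
dY(t)=b(t,Y_t)\,dt+\sigma(t,Y_t)\,d\bX(t),\\
Y_{t_0}=\xi_{t_0},
\end{cases}
\end{equation}
where $Y_t=Y(t\wedge\cdot)$ is the stopped path, $\bX=(X,\XX)$ is a $p$-rough path
with $2\le p<1+\sqrt2$, and $\sigma$ is differentiable in the sense of Dupire
\cite{Du19,CF10}. Her existence theorem \cite[Theorem 4.4]{An} is proved with
Schauder's theorem. The argument needs estimates for the rough integral, a
composition theorem, a stability estimate for Taylor remainders which involves
second derivatives, and a compact embedding between spaces of controlled paths. A
last step recovers the regularity lost in the embedding. Gao and Li \cite{GL26}
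have recently reached all $p<3$ by improving the Taylor estimate. They too proceed
through composition and continuity results and Schauder's theorem.

We show that these tools can be dispensed with. The one estimate that we need on
$\sigma$ involves a single path, and only its variation over the time interval in
question. It can therefore be inserted in an induction over the vertices of an Euler
polygon, where the variation over earlier intervals is already known. The induction
yields an inequality which is preserved by uniform limits and which implies
\eqref{eq:rde}. Two paths are never compared except in the supremum norm. For this
reason it is enough that $b$, $\sigma$ and the vertical derivative $\nabla\sigma$
be Lipschitz. Apart from calculus, we use only the Arzel\`a--Ascoli theorem and
the continuity in time of the $p$-variation.

The statement of \cite[Theorem 4.4]{An} needs one correction. It asserts existence
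on all of $[t_0,T]$ under hypotheses which allow $b$ and $\sigma$ to grow linearly.
Its proof, however, treats them as bounded: it uses the constant
$\|\sigma(0,\cdot)\|_\infty+\|b(0,\cdot)\|_\infty+1$ and restarts with steps of a
fixed length. \emph{Without a bound on $\sigma$, the statement is false for every
$p\in(2,1+\sqrt2)$} (Proposition \ref{prop:explosion}). Our main result, Theorem
\ref{thm:main}, gives global existence in the whole range of $p$ when $\sigma$ is
bounded, with no bound on $b$. For unbounded $\sigma$ it gives global existence when
$p=2$, and existence up to explosion when $p>2$.

The two main ingredients have known sources. The scheme and the induction are those
of Davie \cite[Section 3]{Da08}, who considered coefficients depending on the current
state. The Taylor estimate is due to Ananova and Cont \cite[Lemma 2.2]{AC17}; see
also \cite[Lemma 3.7]{An}. Our proof of it is a first-order, $p$-variation version of
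their recent argument with step paths \cite[Section 3]{AC26}, a device which goes back
to Cont and Fourni\'e \cite{CF10}. Our contribution is to show that these two
ingredients suffice, and to settle the question of global existence under the
hypotheses of \cite{An}.

\paragraph{Outline} Section \ref{sec:rough} fixes the notation for rough paths.
Section \ref{sec:functionals} contains the Taylor estimate (Lemma \ref{lem:taylor}).
In Section \ref{sec:existence} we state and prove the existence theorem. The
Appendix, on which that proof does not depend, contains the example of explosion.

\section{Rough paths and controlled paths}\label{sec:rough}

We use Euclidean norms for vectors, operator norms for linear and bilinear maps, and
the dual of the latter norm on $\Rr^d\otimes\Rr^d$. Increments of a path are written
$Z_{s,t}=Z(t)-Z(s)$. For increments, and for any other function of two times, we set
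\[
\|Z\|_{p,[s,t]}=\Big(\sup_\pi\sum_{[u,v]\in\pi}|Z_{u,v}|^p\Big)^{1/p},
\]
where $\pi$ runs over the partitions of $[s,t]$.

\begin{definition}[Rough paths]
Let $p\in[2,3)$. A \emph{$p$-rough path} on $[0,T]$ is a pair $\bX=(X,\XX)$ of
continuous maps, with $X(t)\in\Rr^d$ and $\XX_{s,t}\in\Rr^d\otimes\Rr^d$, such that
$\|X\|_{p,[0,T]}+\|\XX\|_{p/2,[0,T]}<\infty$ and
\begin{equation}\label{eq:chen}
\XX_{s,t}=\XX_{s,u}+\XX_{u,t}+X_{s,u}\otimes X_{u,t},\qquad s\le u\le t.
\end{equation}
\end{definition}

We measure time by the strictly increasing function
\[
\rho(t)=t+\|X\|_{p,[0,t]}^p+\|\XX\|_{p/2,[0,t]}^{p/2}.
\]
It is standard that $\rho$ is continuous \cite[Section 3.3]{LQ02}. Appending $[s,t]$
to a partition of $[0,s]$ shows that
\begin{equation}\label{eq:clock}
t-s\le\rho_{s,t},\qquad |X_{s,t}|\le\rho_{s,t}^{1/p},\qquad
|\XX_{s,t}|\le\rho_{s,t}^{2/p}.
\end{equation}
Any function of two times which is $O(\rho_{s,t}^{1/q})$ has finite $q$-variation.

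\begin{definition}[Controlled paths and their integrals]
A pair $(Z,Z')$ of continuous paths of finite $p$-variation on $[a,c]$ belongs to
$\mathscr D_X^{p,q}([a,c])$ if the remainder $R^Z_{s,t}=Z_{s,t}-Z'(s)X_{s,t}$ has
finite $q$-variation. When $Z$ takes values in $\mathcal L(\Rr^d,\Rr^k)$, its
\emph{rough integral} is the following limit over partitions of $[a,t]$:
\[
\int_a^tZ\,d\bX=\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}
\big(Z(u)X_{u,v}+Z'(u)\XX_{u,v}\big).
\]
Here $Z'(u)(x\otimes x')$ means $(Z'(u)x)x'$.
\end{definition}

We shall not need a general existence theorem for this limit. For the solutions
constructed below, the convergence will be seen directly.

\section{Non-anticipative functionals of irregular paths}\label{sec:functionals}

\subsection{Stopped paths and the vertical derivative}

Let $\Lambda_T^k$ be the set of pairs $(t,y_t)$, where $t\in[0,T]$ and
$y\colon[0,T]\to\Rr^k$ is c\`adl\`ag, with the distance
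\[
d_\infty\big((t,y_t),(s,z_s)\big)=|t-s|+\|y_t-z_s\|_\infty .
\]
A \emph{non-anticipative functional} is a map $F$ from $\Lambda_T^k$ to a
finite-dimensional space. We write $F(t,y)$ for $F(t,y_t)$; this makes sense as soon as
$y$ is given on $[0,t]$.

\begin{definition}
$F$ is \emph{vertically differentiable} if, for all $(t,y_t)\in\Lambda_T^k$, the map
$e\mapsto F(t,y_t+e\one_{[t,T]})$ is differentiable at $0\in\Rr^k$. Its derivative
there is denoted by $\nabla F(t,y)$.
\end{definition}

Lipschitz continuity of functionals always refers to $d_\infty$. If $F$ is vertically
differentiable and $K$-Lipschitz, then $|\nabla F|\le K$.

\subsection{Expansion of a functional along a path}

\begin{lemma}[Taylor estimate]\label{lem:taylor}
Suppose that $F$ and $\nabla F$ are $K$-Lipschitz. Let $y$ be a continuous path, let
$s<t$, and suppose that $\eta=t-s+\|y\|_{p,[s,t]}$ is finite. Then, for every
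$\gamma\in(0,1/p]$,
\begin{gather}
|F(t,y)-F(s,y)|\le K\eta,\qquad
|\nabla F(t,y)-\nabla F(s,y)|\le2K\eta^\gamma,\label{eq:lip}\\
|F(t,y)-F(s,y)-\nabla F(s,y)y_{s,t}|\le K(t-s)+3K\eta^{1+\gamma}.\label{eq:taylor}
\end{gather}
\end{lemma}

\begin{proof}
The distance from $(s,y_s)$ to $(t,y_t)$ is at most $\eta$, and $|\nabla F|\le K$.
This proves \eqref{eq:lip}, and also \eqref{eq:taylor} when $\eta\ge1$.

Let $\eta<1$ and put $\eps=\eta^{1+1/p}\le\eta^{1+\gamma}$. Starting from $u_0=s$, let
$u_{j+1}$ be the first time in $(u_j,t]$ at which $y$ is at distance $\eps$ from
$y(u_j)$, or $t$ if there is no such time. Then $u_N=t$ for some $N$ with
$(N-1)\eps^p\le\eta^p$, so that $N\eta\le2$. Let $z$ be the path equal to $y(u_j)$ on
each $[u_j,u_{j+1})$ and to $y$ elsewhere. We have
\[
z_s=y_s,\qquad |F(t,y)-F(t,z)|\le K\eps .
\]
We pass from $(u_j,z_{u_j})$ to $(u_{j+1},z_{u_{j+1}})$ in two moves. Advancing the
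time with the path frozen changes $F$ by at most $K(u_{j+1}-u_j)$. Adding the jump
$e_j=y_{u_j,u_{j+1}}$ then changes it by
\[
\int_0^1\nabla F\big(u_{j+1},\,z_{u_j}+\lambda e_j\one_{[u_{j+1},T]}\big)e_j\,d\lambda .
\]
After time $s$, the paths in this integral take values in the convex hull of
$y([s,t])$. The argument of $\nabla F$ is thus within $\eta$ of $(s,y_s)$, and the
integral differs from $\nabla F(s,y)e_j$ by at most $K\eta\eps$. Since
$\sum_je_j=y_{s,t}$, the left side of \eqref{eq:taylor} is at most
\[
K\eps+K(t-s)+NK\eta\eps\le K(t-s)+3K\eps.\qedhere
\]
\end{proof}

\section{Path-dependent equations driven by a rough path}\label{sec:existence}

\subsection{Assumptions and notion of solution}

Fix $p\in[2,1+\sqrt2)$, a $p$-rough path $\bX$, a time $t_0\in[0,T)$ and a continuous
path $\xi\colon[0,t_0]\to\Rr^k$. Put $q_p=p^2/(p+1)$. The upper bound on $p$ will be used
in the equivalent form $p-2<1/p$.

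\begin{hyp}\label{hyp}
The functional $\sigma\colon\Lambda_T^k\to\mathcal L(\Rr^d,\Rr^k)$ is vertically
differentiable, and $b\colon\Lambda_T^k\to\Rr^k$, $\sigma$ and $\nabla\sigma$ are
$K$-Lipschitz for some $K\ge1$.
\end{hyp}

This is part of \cite[Assumptions 4.1 and 4.2]{An}. Those assumptions also require
$\nabla^2\sigma$ and the horizontal derivatives $\mathcal D\sigma$ and
$\mathcal D\nabla\sigma$ to exist and to be Lipschitz.

\begin{definition}\label{def:solution}
Let $c\in(t_0,T]$. A continuous extension $Y$ of $\xi$ to $[0,c]$ is a \emph{solution} of
\eqref{eq:rde} on $[t_0,c]$ if, with $Y'=\sigma(\cdot,Y)$, the pairs $(Y,Y')$ and
$(\sigma(\cdot,Y),\nabla\sigma(\cdot,Y)Y')$ belong to $\mathscr D_X^{p,q_p}([t_0,c])$ and
\begin{equation}\label{eq:integral}
Y(t)=\xi(t_0)+\int_{t_0}^tb(s,Y)\,ds+\int_{t_0}^t\sigma(\cdot,Y)\,d\bX,
\qquad t\in[t_0,c].
\end{equation}
\end{definition}

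The proof in \cite{An} takes $t_0=0$. For $t_0>0$ one can ask $Y$ to be controlled only
from $t_0$ onwards, since the prescribed history $\xi$ is unrelated to $X$.

\subsection{Statement and proof of the main result}

\begin{theorem}[Existence of solutions]\label{thm:main}
Let $p\in[2,1+\sqrt2)$ and let Assumption \ref{hyp} hold.
\begin{enumerate}
\item[(i)] If $\sigma$ is bounded, or if $p=2$, then \eqref{eq:rde} has a solution on
$[t_0,T]$.
\item[(ii)] In general, either \eqref{eq:rde} has a solution on $[t_0,T]$, or there are
$\tau\in(t_0,T]$ and an unbounded path on $[0,\tau)$ which is a solution on $[t_0,c]$
for every $c\in(t_0,\tau)$.
\end{enumerate}
\end{theorem}

When the path $Y$ is understood, we write $b(t)$, $\sigma(t)$, $\nabla\sigma(t)$ for the
values of the functionals at $(t,Y_t)$, and we set $g(t)=\nabla\sigma(t)\sigma(t)$ and
$R^Y_{s,t}=Y_{s,t}-\sigma(s)X_{s,t}$. The quantity to be estimated is the error of one
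Euler step,
\[
E_{s,t}=Y_{s,t}-b(s)(t-s)-\sigma(s)X_{s,t}-g(s)\XX_{s,t}.
\]
It depends continuously on $(s,t,Y)$ when continuous paths carry the supremum norm.
By \eqref{eq:chen}, for $s\le u\le t$,
\begin{equation}\label{eq:defect}
E_{s,t}-E_{s,u}-E_{u,t}
=b_{s,u}(t-u)+\big(\sigma_{s,u}-g(s)X_{s,u}\big)X_{u,t}+g_{s,u}\XX_{u,t}.
\end{equation}
The symbol $\lesssim$ will denote inequality up to a factor depending \emph{only on $K$}.

We first construct the solution on a short interval. For bounded coefficients one may
read the next statement with $B=1$, $\gamma=1/p$ and a fixed $S$. The freedom to vary
these parameters is needed only for unbounded coefficients.

\begin{proposition}[Local extension]\label{prop:local}
There is $C_0\ge1$, depending only on $K$, with the following property. Let $Y$ be
continuous on $[0,a]$, let $S,B\ge1$ satisfy $|\sigma(a)|\le S$ and $|b(a)|\le SB$, and
let $\gamma\in(p-2,1/p]$. Put
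\[
\kappa=2+\gamma-p\in(0,1),\qquad L=C_0S^\gamma/\kappa,\qquad
h(s,t)=(B\rho_{s,t})^{1/p}.
\]
If $c\in(a,T]$ and $h(a,c)\le1/L$, then $Y$ has a continuous extension to $[0,c]$ such
that, for $a\le s\le t\le c$,
\begin{align}
|E_{s,t}|&\le LS\,h(s,t)^{2+\gamma},\label{eq:E}\\
|Y_{s,t}|&\lesssim S\,h(s,t).\label{eq:Y}
\end{align}
\end{proposition}

\begin{proof}
Since $L\ge1$, \eqref{eq:clock} shows that for $[s,t]\subset[a,c]$ and $h=h(s,t)$,
\begin{equation}\label{eq:small}
h\le Lh\le1,\qquad B(t-s)\le h^2,\qquad |X_{s,t}|\le h,\qquad |\XX_{s,t}|\le h^2 .
\end{equation}
Divide $[a,c]$ into $2^n$ cells on which $\rho$ has equal increments. Extend $Y$ one cell
at a time, by requiring on each cell $[s,t]$ that $E_{s,t}=0$ and that $Y$ be an affine
function of $\rho$. This is an explicit recursion, because the coefficients in $E_{s,t}$
involve $Y$ only up to time $s$. We prove two properties of the resulting polygon.

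\begin{claim}[Increments]\label{p:incr}
Let $u$ be a grid point, and suppose that \eqref{eq:E} holds for all grid points
$s\le t\le u$. Then $|R^Y_{s,t}|\lesssim Sh(s,t)^{1+\gamma}$ for these points. Moreover,
$|\sigma(\cdot)|\lesssim S$ and \eqref{eq:Y} hold throughout $[a,u]$.
\end{claim}

Indeed, for such grid points \eqref{eq:E} and \eqref{eq:small} give
\begin{equation}\label{eq:R}
|R^Y_{s,t}|\le\big(|b(s)|/B+K|\sigma(s)|+S\big)\,h(s,t)^{1+\gamma}.
\end{equation}
Taking $s=a$, we find $|Y-Y(a)|\lesssim S$ at the grid points of $[a,u]$, and hence on all
of $[a,u]$. As $u-a\le1$, Lipschitz continuity yields $|\sigma(\cdot)|\lesssim S$ and
$|b(\cdot)|\lesssim SB$ there. Now \eqref{eq:R} gives the bound on $R^Y$, and with it
\eqref{eq:Y} for grid points. Within one cell \eqref{eq:Y} persists, since
$\lambda\le\lambda^{1/p}$ for $\lambda\in[0,1]$. Any other subinterval of $[a,u]$ consists
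of an interval between grid points and at most two parts of cells. This proves
Property \ref{p:incr}.

\begin{claim}[Error bound]\label{p:error}
For a suitable $C_0$, \eqref{eq:E} holds for all grid points $s\le t$.
\end{claim}

We use induction on $t$ and, for fixed $t$, on the number $m$ of cells in $[s,t]$. If
$m\le1$, then $E_{s,t}=0$. Otherwise, let $u$ be the grid point $\lfloor m/2\rfloor$ cells
to the right of $s$, and write $h=h(s,t)$. By induction, \eqref{eq:E} holds for the pair
$(u,t)$ and for all pairs of grid points in $[a,u]$. Property \ref{p:incr} therefore
applies. It gives $u-s+\|Y\|_{p,[s,u]}\lesssim Sh$, so that $|b_{s,u}|\lesssim Sh$ and, by
Lemma \ref{lem:taylor},
\begin{align}
|\sigma_{s,u}-g(s)X_{s,u}|
&\le|\sigma_{s,u}-\nabla\sigma(s)Y_{s,u}|+K|R^Y_{s,u}|
\lesssim S^{1+\gamma}h^{1+\gamma},\label{eq:sigma}\\
|g_{s,u}|&\le|(\nabla\sigma)_{s,u}|\,|\sigma(u)|+K|\sigma_{s,u}|
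\lesssim S^{1+\gamma}h^{\gamma}.\nonumber
\end{align}
Hence \eqref{eq:defect} has norm at most $C_1S^{1+\gamma}h^{2+\gamma}$. Here $C_1\ge1$
depends only on $K$, since $L$ has entered only through \eqref{eq:small}.

Each of $[s,u]$ and $[u,t]$ contains at most two thirds of the $m$ cells. Since $h^p$ is
additive and $2+\gamma=p+\kappa$, it follows that
\[
h(s,u)^{2+\gamma}+h(u,t)^{2+\gamma}\le(2/3)^{\kappa/p}h^{2+\gamma}
\le(1-\kappa/9)\,h^{2+\gamma}.
\]
The last step uses $p<3$ and the inequality $(2/3)^x\le1-x/3$ for $x\in[0,1]$. With
$C_0=9C_1$ we obtain
\[
|E_{s,t}|\le\big((1-\kappa/9)L+C_1S^\gamma\big)Sh^{2+\gamma}=LSh^{2+\gamma},
\]
which proves Property \ref{p:error}.

\medskip
By the two properties, the polygons satisfy \eqref{eq:Y} on $[a,c]$, uniformly in $n$. The
Arzel\`a--Ascoli theorem provides a uniformly convergent subsequence. The grids are
nested and their union is dense, so by continuity the limit satisfies \eqref{eq:E} and
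\eqref{eq:Y} for all $s\le t$ in $[a,c]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start from $a_0=t_0$ and $Y=\xi$. Once $Y$ is defined on $[0,a_n]$, both $|b(a_n)|$ and
$|\sigma(a_n)|$ are at most
\[
M_n=e^2+\sup_{t\le T}\big(|b(t,0)|+|\sigma(t,0)|\big)+K\sup_{[0,a_n]}|Y| .
\]
If $a_n<T$, apply Proposition \ref{prop:local} at $a=a_n$ with
\[
(S_n,B_n,\gamma_n)=
\begin{cases}
(1+\sup|\sigma|,\ M_n,\ 1/p)&\text{if $\sigma$ is bounded},\\
(M_n,\ 1,\ 1/\log M_n)&\text{if $\sigma$ is unbounded and $p=2$},\\
(M_n,\ 1,\ 1/p)&\text{otherwise}.
\end{cases}
\]
Let $L_n$ be the corresponding value of $L$, and extend $Y$ up to the largest admissible
time $c$, which we call $a_{n+1}$.

\medskip\noindent\emph{The path is a solution on each $[t_0,a_N]$.}
On each piece $[a_n,a_{n+1}]$, \eqref{eq:Y} and Lipschitz continuity show that $Y$,
$\sigma(\cdot)$ and $g(\cdot)$ have increments $O(\rho_{s,t}^{1/p})$. By \eqref{eq:E},
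$R^Y_{s,t}=O(\rho_{s,t}^{2/p})$, and $2/p\ge1/q_p$. The first inequality in
\eqref{eq:sigma}, together with \eqref{eq:taylor} for $\gamma=1/p$, gives
$\sigma_{s,t}-g(s)X_{s,t}=O(\rho_{s,t}^{1/q_p})$. These bounds extend across the finitely
many junctions $a_n$, thanks to the identity
$R^Z_{s,t}=R^Z_{s,u}+R^Z_{u,t}+Z'_{s,u}X_{u,t}$. So both pairs in Definition
\ref{def:solution} belong to $\mathscr D_X^{p,q_p}([t_0,a_N])$.

Now sum $E_{u,v}$ over a partition of $[t_0,t]$, where $t\le a_N$, and let the mesh tend
to zero. The intervals contained in a single piece contribute $o(1)$, by \eqref{eq:E} and
because $(2+\gamma_n)/p>1$. There are at most $N$ other intervals, and they contribute
$o(1)$ because $E$ is continuous and vanishes on the diagonal. The Riemann sums of
$b(\cdot)$ converge to its integral. By the definition of $E$, the sums defining the rough
integral converge as well, and \eqref{eq:integral} holds.

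\medskip\noindent\emph{The time of existence.}
Suppose that $a_n<T$ for all $n$. Then $h(a_n,a_{n+1})=1/L_n$ at every step, so
\begin{equation}\label{eq:steps}
\sum_n\frac1{B_nL_n^p}=\sum_n\rho_{a_n,a_{n+1}}<\infty,
\qquad 0\le M_{n+1}-M_n\lesssim\frac{S_n}{L_n},
\end{equation}
where the second bound comes from \eqref{eq:Y}. We examine the three cases in turn.
\begin{itemize}
\item In the first, $S_n$ and $L_n$ are constant, so $B_n=M_n=O(n)$. The series in
\eqref{eq:steps} diverges, a contradiction.
\item In the second, $L_n=eC_0\log M_n$, so $\log M_{n+1}-\log M_n\lesssim1/\log M_n$. The
sequence $(\log M_n)^2$ then has bounded increments. Hence $B_nL_n^2=O(n)$, and the series
again diverges. This proves (i).
\item In the third, $B_nL_n^p$ is a constant multiple of $M_n$, so $M_n\to\infty$. This
proves (ii), with $\tau=\lim a_n$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
Excluding explosion by a divergent series of time steps is a familiar method; see
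\cite[Section 6]{Da08} and \cite{Yi26}. For state-dependent equations with bounded
$\sigma$ and a drift of linear growth, see \cite{RS}. The choice $\gamma=1/\log M$ is
modelled on Yudovich's optimization of an exponent \cite{Yu63}.
\end{remark}

The alternative in (ii) cannot be removed, even under the stronger smoothness
hypotheses of \cite{An}.

\begin{proposition}[Explosion]\label{prop:explosion}
Let $p\in(2,3)$, $d=k=2$, $t_0=0$ and $b=0$. There are $T>0$, a $p$-rough path on $[0,T]$,
an initial value, and a coefficient $\sigma(t,y)=\Sigma(y(t))$, where $\Sigma$ is smooth
and all its derivatives of positive order are bounded, such that \eqref{eq:rde} has no
solution on $[0,T]$.
\end{proposition}

Such a coefficient satisfies \cite[Assumption 4.2]{An}. Indeed, $\sigma$, $\nabla\sigma$
and $\nabla^2\sigma$ are Lipschitz and their horizontal derivatives vanish. The subscript
of the class $\mathbb C_b^{1,2}$ used there requires only that derivatives be bounded on
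bounded sets. Other examples of explosion for rough differential equations can be found in
\cite{Da08,GuLe,Yi26}.

\section*{Appendix: Proof of Proposition \ref{prop:explosion}}

\begin{proof}
Choose a smooth function $f$ with $f(0)=0$ and $f(v)=1$ for $|v|\ge1$. For $Y=(U,V)$,
consider the equation
\begin{equation}\label{eq:example}
dU=f(V)\,dX^2,\qquad dV=U\,dX^1,\qquad Y(0)=(1,0).
\end{equation}
Its coefficient has the required form. Put $u_1=1$, $\ell_n=1/u_n$ and
$u_{n+1}=u_n+2\ell_n$. Then $u_{n+1}^2\ge u_n^2+4$, so $u_n\ge\sqrt n$ and
$T=\sum_n\ell_n^p$ is finite. Let $X$ run through a sequence of loops. The $n$th loop is
the polygon
\[
(0,0)\to(\ell,0)\to(\ell,\ell)\to(-\ell,\ell)\to(-\ell,2\ell)\to(0,2\ell)\to(0,0),
\qquad\ell=\ell_n,
\]
traversed at constant speed in time $\ell_n^p$. For $s\le t<T$, let
$\XX_{s,t}=\int_s^tX_{s,r}\otimes dX(r)$.

Each loop is closed and satisfies $\oint X^1dX^2=\ell^2-\ell^2=0$. Integrating by parts,
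we see that both $X_{s,t}$ and $\XX_{s,t}$ vanish over a whole loop. We may therefore set
$X(T)=0$, $\XX_{T,T}=0$ and $\XX_{s,T}=\XX_{s,t}$, where $t\ge s$ is the end of any loop,
and \eqref{eq:chen} holds on $[0,T]$. If $s\le t$ lie in the $n$th loop, the length of $X$
between these times is $8\ell_n^{1-p}(t-s)\le8(t-s)^{1/p}$. A general interval consists
of whole loops and at most two parts of loops. Hence, for all $s\le t\le T$,
\[
|X_{s,t}|\le16(t-s)^{1/p},\qquad|\XX_{s,t}|\le16^2(t-s)^{2/p},
\]
and $(X,\XX)$ is a $p$-rough path.

On $[0,c]$ with $c<T$, the path $X$ is piecewise linear and $\XX_{s,t}=O((t-s)^2)$. Rough
integrals are then Riemann--Stieltjes integrals, whatever the Gubinelli derivative. So
any solution of \eqref{eq:example} agrees on $[0,T)$ with the unique classical solution.
If the latter enters the $n$th loop at $(u,0)$ with $u=u_n=1/\ell$, then along the six
sides it moves as follows:
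\begin{align*}
(u,0)&\to(u,1)\to(u+\ell,1)\to(u+\ell,-1-2\ell^2)\\
&\to(u+2\ell,-1-2\ell^2)\to(u+2\ell,0)\to(u+2\ell,0).
\end{align*}
It thus enters the next loop at $(u_{n+1},0)$. Since $u_n\to\infty$, it has no continuous
extension to $[0,T]$.
\end{proof}

\end{document}
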